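\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{assA}{Assumption (A)}
\newtheorem*{assB}{Assumption (B)}
\newtheorem*{assC}{Assumption (C)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pS}{\mathcal{S}}
\newcommand{\pT}{\mathcal{T}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\bF}{\mathtt{F}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
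\newcommand{\til}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sq}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\ #3&#4\end{pmatrix}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\relind}{rel-ind}

\title{Dirac--Schrödinger operators, domain walls,\\ and a short proof of the Callias Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of van den Dungen's Callias Theorem for Dirac--Schrödinger operators, in all four signatures and for potentials consisting of unbounded operators on a Hilbert $C^*$-module.
A Schur complement moves the variation of the potential along the hypersurface into a finite matrix.
This matrix determines a domain wall on an auxiliary cylinder, and coupling the wall to the Dirac--Schrödinger operator produces an invertible operator.
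Graded potentials are treated by suspension.
The proof needs no cutting and pasting, no spectral flow, and no Kasparov product over the noncompact manifold.
\end{abstract}

\section{Introduction}

Let $\D$ be a self-adjoint elliptic first-order operator on a Riemannian manifold $M$.
Let $\{\pS(x)\}_{x\in M}$ be a \emph{potential}, that is, a family of self-adjoint operators on a Hilbert module over a $C^*$-algebra $A$ which is invertible outside a compact set $K$.
Together they form a Dirac--Schrödinger operator $\pS\times\D$.
Its \emph{signature} $(p,q)\in\Z_2\times\Z_2$ records the gradings: $p=0$ if $\pS$ is graded, and $q=0$ if $\D$ is graded.
Suppose that, over $K$, the potential is a relatively compact perturbation of a fixed invertible operator $\pT$.
The Callias Theorem of van den Dungen \cite[Theorem 3.3]{Dun24} then computes the class of the operator on the hypersurface $N=\partial K$:
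\begin{equation}\label{eq:Callias}
[(\lambda\pS)\times\D]=\relind_{p+1}\big(P_+(\pS_N),P_+(\pT)\big)\otimes_{C(N)}[\D_N]\in\K_{p+q}(A).
\end{equation}
The purpose of this paper is to give a simpler proof of this equality.

For potentials of finite rank, the theorem goes back to Callias \cite{Cal78}.
Anghel \cite{Ang93}, Bunke \cite{Bun95} and Cecchini \cite{Cec20} prove it by reducing to a cylinder with a relative index theorem, which Braverman and Shi \cite{BS16} derive from cobordism invariance.
Kucerovsky \cite{Kuc01} instead identifies the index with a Kasparov product over $M$.
The only proofs known to us in the generality of unbounded potentials are those of \cite{Dun25}, for the signature $(1,1)$, and \cite{Dun24}, for all signatures.
They combine both methods.
A relative index theorem is used to attach a cylindrical end, the class is then identified with a Kasparov product over $M$, and the relative index theorem is used again to pass to $\R\times N$.
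There the product is evaluated with Wahl's spectral flow on Hilbert modules \cite{Wah07}.

We replace this chain of results by one estimate: a Dirac--Schrödinger operator with invertible potential is invertible for large $\lambda$ (Lemma \ref{lem:vanishing}).
It is applied as follows.
\begin{description}
\item[Finite rank:]
The two Schur complements of a $2\times2$ block matrix give a homotopy from $\pS_N\oplus\sigma$ to $\pT\oplus(2e-1)$, where $\sigma$ is a constant matrix and $e$ is a projection-valued matrix function on $N$ (Lemma \ref{lem:Schur}).
\item[Domain wall:]
For $p=1$, we place a domain wall with coefficients in $\Ran e$ on a separate cylinder.
Its class is $-[e]\otimes_{C(N)}[\D_N]$.
A compactly supported coupling makes the total potential invertible, so the two classes cancel (Proposition \ref{prop:wall}).
\item[Suspension:]
For $p=0$, we apply the case $p=1$ to the ungraded potential $\pS+t\Gamma_\pS$.
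\end{description}
Besides basic $\KK$-theory, we quote two analytic facts, both of which are already needed to state \eqref{eq:Callias}: the self-adjointness of $\pS\times\D$, and the compactness of $P_+(\pS_N)-P_+(\pT)$.
No result of \cite{Dun24} is used.

The individual devices have earlier sources.
Estimates for large $\lambda$ are standard in all the analytic work cited above.
Comparing two operators through an invertible coupled operator is the method of Aoki et al.\ \cite{AFFMOY24} for lattice Dirac operators (see also \cite{FM26}), and off-diagonal cut-off functions occur in Bunke's proof of the relative index theorem.
The zero mode of a domain wall is due to Jackiw and Rebbi \cite{JR76}, and it is used for index theorems in \cite{FFMOYY20}.
The Schur complement argument is a form of the Birman--Schwinger principle; see \cite{Pus09,BK20} for pairs of spectral projections on Hilbert spaces.
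The suspension of Fredholm operators comes from \cite{AS69}.
Our contribution is to combine these into a direct proof of \eqref{eq:Callias}.

Section \ref{sec:DS} introduces the operators and proves the estimate.
Section \ref{sec:Callias} states and proves the theorem.
Appendix \ref{sec:app} lists the $\K$-theoretic facts that we use and fixes a sign convention which matters for $p=0$.

\subsection*{Notation}

All $C^*$-algebras are $\sigma$-unital and trivially graded, and all Hilbert modules are countably generated; see \cite{Lan95} for background.
We write $\mL$ and $\mK$ for the adjointable and the compact operators, $\theta_{\xi,\eta}=\xi\la\eta|\cdot\ra$, and $\sq{\psi}=\la\psi|\psi\ra$.
The domain of a regular self-adjoint operator $H$ is a Hilbert module for the graph inner product.
Any symmetric operator defined on $\Dom H$ is adjointable as a map out of this module.
The operator $H$ is invertible if and only if $\sq{H\psi}\geq\delta\sq{\psi}$ on $\Dom H$ for some $\delta>0$, and in that case $P_+(H)$ denotes its positive spectral projection.

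\section{Dirac--Schrödinger operators}
\label{sec:DS}

\begin{assA}
The operator $\D$ is an essentially self-adjoint elliptic first-order differential operator on a hermitian bundle $\bF$ over a Riemannian manifold $M$.
The operators $\pS(x)$, $x\in M$, are regular and self-adjoint on a Hilbert $A$-module $E$ and have a common domain $W$.
The map $\pS\colon M\to\mL(W,E)$ is norm-continuous, and $\pS(x)$ is uniformly invertible for $x$ outside a compact set $K$.
If $p=0$, each $\pS(x)$ is odd for a grading $\Gamma_\pS$ of $E$.
If $q=0$, then $\D$ is odd for a grading $\Gamma_\D$ of $\bF$.
\end{assA}

On $L^2(M,E\otimes\bF)=E\otimes L^2(M,\bF)$ we have the regular self-adjoint operators $1\otimes\D$ and pointwise multiplication by $\pS(x)$.
We denote them by $\D$ and $\pS$.

\begin{assB}
There is a core of $\D$ such that, for every real $\mu\neq0$, the operator $(\D\pS-\pS\D)(\pS+i\mu)^{-1}$ is defined and bounded on this core.
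\end{assB}

To treat both values of $q$ together, we put $\til\bF=\bF$, $\til\D=\D$ and $\gamma=\Gamma_\D$ if $q=0$, and
\[
\til\bF=\bF\oplus\bF,\qquad \til\D=\mat0\D\D0,\qquad \gamma=\mat0i{-i}0\qquad\text{if }q=1 .
\]
In the latter case $\til\bF$ is graded by $1\oplus(-1)$.
In both cases $\gamma$ is a self-adjoint unitary which anticommutes with $\til\D$ and commutes with $\pS$.

\begin{defn}
The \emph{product operator} is defined on the intersection of the domains by
\[
\pS\times\D:=
\begin{cases}
\til\D+\gamma\pS\quad\text{on }L^2(M,E\otimes\til\bF),&p=1,\\
\Gamma_\pS\D+\pS\quad\text{on }L^2(M,E\otimes\bF),&p=0.
\end{cases}
\]
It is odd for the grading of $\til\bF$ in signature $(1,1)$, odd for $\Gamma_\pS\Gamma_\D$ in signature $(0,0)$, and ungraded in the other two signatures.
\end{defn}

These are the four operators of \cite[Definition 2.1]{Dun24}.
We shall use (B) only through the following property.

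\begin{defn}
A pair $(D,S)$ of regular self-adjoint operators is \emph{admissible} if $D+\lambda S$ is regular and self-adjoint on $\Dom D\cap\Dom S$ for all $\lambda>0$, and if there is a constant $c$ such that
\begin{equation}\label{eq:adm}
\la D\psi|S\psi\ra+\la S\psi|D\psi\ra\geq-c\big(\sq{\psi}+\sq{S\psi}\big),\qquad\psi\in\Dom D\cap\Dom S.
\end{equation}
\end{defn}

Direct sums of admissible pairs are admissible.
So is any pair for which $S$ is bounded, preserves $\Dom D$, and has bounded anticommutator with $D$.

\begin{lem}\label{lem:adm}
Under (A) and (B), the pair $(\til\D,\gamma\pS)$ is admissible.
If $p=0$, so is $(\Gamma_\pS\D,\pS)$.
\end{lem}
\begin{proof}
We use the following result of Lesch and Mesland \cite[Proposition 2.3 and Theorem 2.6]{LM19}, which extends \cite[Theorem 7.10]{KL12}.
Suppose that regular self-adjoint operators $D$ and $S$ satisfy (B) with the anticommutator $Z=DS+SD$ in place of the commutator.
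Then $D+S$ is regular and self-adjoint on $\Dom D\cap\Dom S$, the domain of $Z$ is dense in this intersection for the sum of the two graph norms, and $\sq{Z\psi}\leq c'(\sq{\psi}+\sq{S\psi})$ on $\Dom Z$.

For our two pairs, $Z$ equals $-\gamma[\til\D,\pS]$ and $\Gamma_\pS[\D,\pS]$ respectively.
Moreover, $(\gamma\pS+i\mu)^{-1}=\pm(\pS\pm i\mu)^{-1}$ on the $\pm1$ eigenspace of $\gamma$.
Hence the result applies, also with $\lambda\pS$ in place of $\pS$.
For $\psi\in\Dom Z$, the left side of \eqref{eq:adm} equals $\la\psi|Z\psi\ra\geq-\frac12(\sq{\psi}+\sq{Z\psi})$, and \eqref{eq:adm} follows by density.
\end{proof}

\subsection{A vanishing result}

\begin{lem}\label{lem:vanishing}
Let $(D,S)$ be an admissible pair and let $R$ be a bounded self-adjoint operator (all three odd, if the module is graded).
Suppose that
\begin{itemize}
\item[(1)] $R$ preserves $\Dom D$, the operator $DR+RD$ is bounded, and $R(D+i)^{-1}$ is compact;
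\item[(2)] $S+R$ is invertible.
\end{itemize}
Then, for all large $\lambda$, the operator $D+\lambda S$ is Fredholm and $[D+\lambda S]=0$.
\end{lem}
\begin{proof}
By (2), both $\sq{\psi}$ and $\sq{S\psi}$ are bounded by a multiple of $\sq{(S+R)\psi}$.
Put $G=D+\lambda(S+R)$.
Expanding the square, and using \eqref{eq:adm} and the boundedness of $DR+RD$, we find a constant $c'$ independent of $\lambda$ such that
\[
\sq{G\psi}\geq(\lambda^2-c'\lambda)\sq{(S+R)\psi}.
\]
Thus $G$ is invertible for $\lambda>c'$.
Since $RG^{-1}=R(D+i)^{-1}\cdot(D+i)G^{-1}$ is compact, $G^{-1}$ is a parametrix for $G-s\lambda R$ for every $s\in[0,1]$.
This path of Fredholm operators joins the invertible operator $G$ to $D+\lambda S$.
\end{proof}

\section{Callias-type operators}
\label{sec:Callias}

\begin{assC}
The boundary $N$ of $K$ is a smooth hypersurface.
It has a collar $C=(-2\varepsilon,2\varepsilon)\times N$, with coordinates $(r,y)$, on which $K$ is given by $r\leq0$.
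\begin{itemize}
\item[(C1)]
The data are of product form over $C$.
That is, $\bF$ is pulled back from $\bF_N\oplus\bF_N$ with $\Gamma_\D=1\oplus(-1)$ if $q=0$, and from a bundle $\bF_N$ with grading $\Gamma_N$ if $q=1$, and
\[
\D=\mat0{\partial_r+\D_N}{-\partial_r+\D_N}0\quad(q=0),\qquad
\D=-i\Gamma_N\partial_r+\D_N\quad(q=1).
\]
Here $\D_N$ is a self-adjoint elliptic first-order operator on $\bF_N\to N$, which is odd if $q=1$.
\item[(C2)]
We are given an invertible regular self-adjoint operator $\pT$ with domain $W$, odd if $p=0$, such that $(\pS(x)-\pT)\pT^{-1}$ is compact for all $x\in K$.
\end{itemize}
\end{assC}

Let $\mR$ be the real Banach space of symmetric operators in $\mK(W,E)$, required to be odd if $p=0$.
Let $\mG(\pT)$ be the open subset of $\pT+\mR$ consisting of the bijections $W\to E$.
Its elements have bounded self-adjoint inverses, so they are regular and self-adjoint.
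The uniform lower bound for $\pS$ on $M\setminus K$ persists on $N$ by continuity.
Hence the restriction $\pS_N$ is a continuous map $N\to\mG(\pT)$.
It has a relative index in $\K_{p+1}(C(N,A))$, which depends only on the homotopy class of this map (see \S\ref{sec:relind}).

\begin{thm}[Callias Theorem]\label{thm:Callias}
Assume (A), (B) and (C), in any signature $(p,q)$.
Then $(\lambda\pS)\times\D$ is Fredholm for all large $\lambda$.
If $\lambda_0>0$ is such that it is Fredholm for all $\lambda\geq\lambda_0$, then for all these $\lambda$ we have
\[
[(\lambda\pS)\times\D]=\relind_{p+1}\big(P_+(\pS_N),P_+(\pT)\big)\otimes_{C(N)}[\D_N]\in\K_{p+q}(A).
\]
\end{thm}

This contains \cite[Theorem 3.3]{Dun24}.
There one also assumes that $M$ is connected, that $W\hookrightarrow E$ is compact, and that $\pS$ is weakly differentiable.
We shall not need these conditions.

\subsection{Reduction to finite rank}

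\begin{lem}\label{lem:dense}
For any manifold $\Omega$, the finite sums
\begin{equation}\label{eq:finite}
\sum_{j=1}^nf_j\,(\theta_{\xi_j,\eta_j}+\theta_{\eta_j,\xi_j}),\qquad f_j\in C_c^\infty(\Omega,\R),\quad\xi_j,\eta_j\in E,
\end{equation}
with $\xi_j$ even and $\eta_j$ odd if $p=0$, are dense in $C_0(\Omega,\mR)$.
\end{lem}
\begin{proof}
By a partition of unity, it suffices to approximate a single $k\in\mR$.
The operators $h_l=(1+\pT^2/l^2)^{-1}$ are even, self-adjoint and converge strongly to $1$.
Since $k\pT^{-1}$ is compact, $h_lkh_l$ is a compact self-adjoint operator on $E$, and $h_lkh_l\pT^{-1}=h_l(k\pT^{-1})h_l\to k\pT^{-1}$ in norm.
Now write $h_lkh_l=a+a^*$ with $a$ compact (mapping the odd part of $E$ to the even part if $p=0$), and approximate $a$ by sums of operators $\theta_{\xi,\eta}$.
\end{proof}

For unital $A$, let $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ on $A^{2n}=A^n\oplus A^n$.
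If $p=0$, we grade this module by $1\oplus(-1)$.

\begin{lem}\label{lem:Schur}
Let $A$ be unital.
There exist $n$ and a smooth family $F\colon N\to M_{2n}(A)$ of self-adjoint unitaries, odd if $p=0$, such that $\pS_N\oplus\sigma$ and $\pT\oplus F$ are homotopic as maps $N\to\mG(\pT\oplus\sigma)$.
\end{lem}
\begin{proof}
Since $N$ is compact and $\mG(\pT)$ is open, Lemma \ref{lem:dense} and a linear homotopy allow us to assume that $\pS_N-\pT$ has the form \eqref{eq:finite}.
Then $\pS_N=\pT-w\sigma w^*$, where $w(y)\colon A^{2n}\to E$ is the smooth family given by $w(y)(a,a')=\sum_j(\eta_ja'_j-f_j(y)\xi_ja_j)$.
Put $b=\sigma-w^*\pT^{-1}w$, and for $s\in[0,1]$ put
\[
L_s=\mat10{s\sigma w^*}1,\qquad L'_s=\mat1{s\pT^{-1}w}01 .
\]
These operators are invertible and map $W\oplus A^{2n}$ onto itself.
Multiplying out gives
\[
L_1^*(\pS_N\oplus\sigma)L_1=\mat\pT w{w^*}\sigma=L_1'^*(\pT\oplus b)L'_1 .
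\]
In particular, $b$ is invertible.
The paths $L_s^*(\pS_N\oplus\sigma)L_s$ and $L_s'^*(\pT\oplus b)L'_s$ consist of invertible finite-rank perturbations of $\pT\oplus\sigma$, and together they join $\pS_N\oplus\sigma$ to $\pT\oplus b$.
Finally, join $b$ linearly to $F=b|b|^{-1}$.
If $p=0$, then $w$ is even, so all these paths consist of odd operators.
\end{proof}

\subsection{Domain walls}

In this subsection $p=1$ and $A$ is unital.
We first write (C1) in a form which is the same for both values of $q$.
Define an isometry $j\colon\bF_N\to\til\bF|_N$ by $j\phi=2^{-1/2}(\phi,\phi)$ if $q=0$, and by $j\phi=\big(\frac12(1+\Gamma_N)\phi,\frac12(1-\Gamma_N)\phi\big)$ if $q=1$.
In both cases (C1) gives $\til\D j=j\D_N+\gamma j\partial_r$, and $(\phi,\phi')\mapsto j\phi+\gamma j\phi'$ is a unitary from $\bF_N\oplus\bF_N$ onto $\til\bF|_N$.
Under this unitary we have, over $C$,
\begin{equation}\label{eq:collar}
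\til\D=\mat{\D_N}{-\partial_r}{\partial_r}{-\D_N},\qquad\gamma=\mat0110,
\end{equation}
and for $q=1$ the grading becomes $\Gamma_N\oplus(-\Gamma_N)$.
The same formulas define an essentially self-adjoint elliptic operator on the whole cylinder $\R\times N$.

Let $e\colon N\to M_m(A)$ be a smooth projection, and let $\D_e=e\D_Ne$ on $V=eL^2(N,A^m\otimes\bF_N)$.
Compressing the operator on the cylinder by $e$ gives
\[
\D_w=\mat{\D_e}{-\partial_r}{\partial_r}{-\D_e}\quad\text{on}\quad X_w=\big(L^2(\R)\otimes V\big)^{\oplus2}.
\]
Both $\D_e$ and $\D_w$ are regular and self-adjoint, because $[\D_N,e]$ is bounded.
Choose a smooth function $\vartheta\colon\R\to[0,\pi]$ with $\vartheta(r)=0$ for $r\leq-\varepsilon$ and $\vartheta(r)=\pi$ for $r\geq-\varepsilon/2$, and put
\[
\tau=-\cos\vartheta,\qquad\rho=\sin\vartheta .
\]
The pair $(\D_w,-\tau\gamma)$ is admissible.

\begin{lem}\label{lem:wall}
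For all $\lambda>0$, the operator $\D_w-\lambda\tau\gamma$ is Fredholm with class $-[e]\otimes_{C(N)}[\D_N]$.
\end{lem}
\begin{proof}
With $a=\partial_r+\lambda\tau$ on $L^2(\R)$, we have
\[
\D_w-\lambda\tau\gamma=\mat{\D_e}{-a}{-a^*}{-\D_e}.
\]
The kernel of $a$ is spanned by $g(r)=\exp(-\lambda\int_0^r\tau)$, and the kernel of $a^*$ is zero.
The operators $a^*a$ and $aa^*$ differ from $-\partial_r^2+\lambda^2$ by compactly supported functions, so their essential spectrum is $[\lambda^2,\infty)$.
Hence $a^*$, and the restriction of $a$ to $g^\perp$, are bounded below.

The complemented submodule $0\oplus(g\otimes V)$ reduces our operator, which acts on it as $-\D_e$ (with grading $-\Gamma_N$ if $q=1$).
By \eqref{eq:pairing}, this part has class $-[e]\otimes_{C(N)}[\D_N]$.
Since $a$ and $\D_e$ act on different tensor factors,
\[
\sq{(\D_w-\lambda\tau\gamma)\psi}=\sq{\D_e\psi_1}+\sq{\D_e\psi_2}+\sq{a^*\psi_1}+\sq{a\psi_2}
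\]
for $\psi=(\psi_1,\psi_2)$ in the core formed from the algebraic tensor product of $H^1(\R)$ and $\Dom\D_e$.
So the operator is invertible on the orthogonal complement of $0\oplus(g\otimes V)$.
\end{proof}

\begin{prop}\label{prop:wall}
Assume (A) and (C), and let $(\til\D,\gamma\pS)$ be admissible.
Suppose that $E=E'\oplus A^m$ and $\pT=\pT'\oplus(-1)$, and that $\pS_N$ is homotopic in $\mG(\pT)$ to $\pT'\oplus(2e-1)$.
Then, for all large $\lambda$, the operator $(\lambda\pS)\times\D$ is Fredholm with class $[e]\otimes_{C(N)}[\D_N]$.
\end{prop}
\begin{proof}
Let $X=L^2(M,E\otimes\til\bF)$.
We apply Lemma \ref{lem:vanishing} to the admissible pair
\[
D=\til\D\oplus\D_w,\qquad S=\gamma\pS\oplus(-\tau\gamma)\qquad\text{on }X\oplus X_w .
\]
Once we have found a suitable $R$, that lemma and Lemma \ref{lem:wall} give the result.

Define a continuous potential $\pS'$ as follows.
Outside $K$ it equals $\pS$.
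On $[-\varepsilon/2,0]\times N$ it runs through the given homotopy from $\pT'\oplus(2e-1)$ to $\pS_N$.
On the strip $[-\varepsilon,-\varepsilon/2]\times N$ it equals
\[
\pT'\oplus\big(\tau(r)e(y)-(1-e(y))\big),
\]
and on the rest of $K$ it equals $\pT$.
By (C2), we have $\pS'-\pS\in C_0(K\setminus N,\mR)$.

Let $J\colon X_w\to X$ be multiplication by $\rho$, followed by the inclusion $e(y)A^m\subset E$ and extension by zero from $C$ to $M$.
The operator
\[
\Sigma'=\mat{\pS'}J{J^*}{-\tau}
\]
acts pointwise, if we identify the two copies of $C$ in $M$ and in $\R\times N$.
Away from the strip we have $\rho=0$ and $\tau=\pm1$, and $\pS'$ is uniformly invertible.
On the strip,
\[
\Sigma'=\pT'\oplus(-1)\oplus\mat\tau\rho\rho{-\tau}\quad\text{on}\quad E'\oplus(1-e)A^m\oplus(eA^m\oplus eA^m),
\]
and the last matrix is a self-adjoint unitary.
Thus $\Sigma'$ is uniformly invertible.
By compactness, its inverses over $K$ are also uniformly bounded for the graph norm on $W$.
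Lemma \ref{lem:dense} therefore provides $R_0$ of the form \eqref{eq:finite}, supported in $K\setminus N$, such that $\Sigma'$ remains uniformly invertible when $\pS'$ is replaced by $\pS+R_0$.
Put
\[
R=\gamma\mat{R_0}J{J^*}0 .
\]
Integrating the pointwise lower bound shows that $S+R$ is invertible, which is condition (2).

The entries $R_0$, $J$ and $J^*$ are smooth compactly supported functions with values in the compact operators on $E$.
They commute with $\gamma$ and with the grading.
Hence they preserve the domains, and they intertwine $\til\D$ and $\D_w$ up to bounded operators; for $J$ and $J^*$ this uses \eqref{eq:collar} and the boundedness of $[\til\D,\rho e]$.
As $\gamma$ anticommutes with $D$, it follows that $DR+RD$ is bounded.
Finally, $R(D+i)^{-1}$ is compact, because self-adjoint elliptic operators have locally compact resolvents \cite[Proposition 10.5.2]{HR00}.
This proves condition (1).
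\end{proof}

\subsection{Proof of the theorem}

By homotopy invariance, $[(\lambda\pS)\times\D]$ is constant for $\lambda\geq\lambda_0$, so it suffices to consider large $\lambda$.
We may also assume that $A$ is unital.
Indeed, $E$ is a Hilbert module over the unitisation $A^+$ with the same compact operators, both sides of \eqref{eq:Callias} are natural in $A$, and $\K_*(A)\to\K_*(A^+)$ is injective.
Let $\sigma$ and $F$ be as in Lemma \ref{lem:Schur}.
The relative index is homotopy invariant and additive under direct sums, so
\begin{equation}\label{eq:relind-F}
\relind_{p+1}\big(P_+(\pS_N),P_+(\pT)\big)=\relind_{p+1}\big(P_+(F),P_+(\sigma)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Callias} for $p=1$]
With $e=P_+(F)$ and $e_0=P_+(\sigma)$, the class \eqref{eq:relind-F} equals $[e]-[e_0]$.
We apply Proposition \ref{prop:wall} to the potential $\pS\oplus\sigma$ with reference operator $\pT\oplus(-1)$, and to the constant potential $\sigma$ with reference operator $-1$.
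For large $\lambda$ this gives the Fredholm property and
\begin{align*}
[(\lambda\pS)\times\D]+[(\lambda\sigma)\times\D]&=[e]\otimes_{C(N)}[\D_N],\\
[(\lambda\sigma)\times\D]&=[e_0]\otimes_{C(N)}[\D_N].
\end{align*}
Subtracting the second equality from the first proves the theorem.
\end{proof}

The case $p=1$ is now proved for every $A$, and (B) entered only through the admissibility of $(\til\D,\gamma\pS)$.

\begin{proof}[Proof of Theorem \ref{thm:Callias} for $p=0$]
Let $t$ be the coordinate on $\R$, and consider the ungraded operators
\[
\hat\pS(x)=\pS(x)+t\Gamma_\pS,\qquad\hat\pT=\pT+t\Gamma_\pS
\]
on the Hilbert $C_0(\R,A)$-module $C_0(\R,E)$; see \S\ref{sec:susp}.
We check that the case $p=1$ applies to them.
Since $\hat\pS(x)^2=\pS(x)^2+t^2$, assumption (A) holds.
For $k\in\mR$ we have $\|k\hat\pT^{-1}\|\leq\|k\pT^{-1}\|$.
Moreover, $k\hat\pT^{-1}$ lies in $C_0(\R,\mK(E))$: this is clear for $k$ of finite rank, and follows in general from Lemma \ref{lem:dense}.
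Thus suspension maps $\mG(\pT)$ continuously into $\mG(\hat\pT)$, and (C) holds.
Finally, $(\til\D,\gamma\pS)$ is admissible by Lemma \ref{lem:adm}, and the self-adjoint unitary $\gamma\Gamma_\pS$ anticommutes with both $\til\D$ and $\gamma\pS$.
Hence
\[
\til\D+\lambda\gamma\hat\pS=(\til\D+\lambda\gamma\pS)+\lambda t\,\gamma\Gamma_\pS
\]
is regular and self-adjoint on $\Dom\til\D\cap\Dom\pS\cap\Dom t=\Dom\til\D\cap\Dom\hat\pS$.
The new term does not contribute to the left side of \eqref{eq:adm}, and $\sq{\pS\psi}\leq\sq{\hat\pS\psi}$.
So $(\til\D,\gamma\hat\pS)$ is admissible.

Next we identify both sides of \eqref{eq:Callias} for $\hat\pS$.
Write $H=(\lambda\pS)\times\D=\Gamma_\pS\D+\lambda\pS$.
If $q=0$, let $U$ be $-1$ on $E_-\otimes\bF_-$ and $1$ on the other three graded summands.
If $q=1$, let $U$ be $1$ on $E_+$ and $i$ on $E_-$.
Then
\begin{align*}
U(\D+\lambda\Gamma_\D\hat\pS)U&=H+\lambda t\,\Gamma_\pS\Gamma_\D&&(q=0),\\
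U(\D-i\lambda\hat\pS)U&=H-i\lambda t&&(q=1).
\end{align*}
Thus, after rescaling $t$, the operator $(\lambda\hat\pS)\times\D$ is unitarily equivalent to the suspension $\hat H$ (via the even unitary $U^*\oplus U$ if $q=1$).
For large $\lambda$ it is Fredholm, and evaluation at $t=0$ shows that $H$ is Fredholm.
Its class is $\beta[H]$, where $\beta$ is the suspension isomorphism.

Write $F=\left(\begin{smallmatrix}0&u^*\\u&0\end{smallmatrix}\right)$, so that the class \eqref{eq:relind-F} equals $[u]$.
Suspending the homotopy of Lemma \ref{lem:Schur} and using Lemma \ref{lem:susp}, we get
\[
\relind_0\big(P_+(\hat\pS_N),P_+(\hat\pT)\big)=\relind_0\big(P_+(\hat F),P_+(\hat\sigma)\big)=\beta[u].
\]
The case $p=1$ and \eqref{eq:beta} now give
\[
\beta[H]=\beta[u]\otimes_{C(N)}[\D_N]=\beta\big([u]\otimes_{C(N)}[\D_N]\big).
\]
Since $\beta$ is injective, the proof is complete.
\end{proof}

\appendix
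\section{Fredholm operators and suspension}
\label{sec:app}

\subsection{Fredholm operators and the index pairing}

A regular self-adjoint Fredholm operator $H$ on a Hilbert $B$-module has a class $[H]$.
It lies in $\KK^0(\C,B)$ if $H$ is odd for a grading, and in $\KK^1(\C,B)$ if there is no grading; see \cite[\S2]{Wah07} or \cite[Proposition 2.14]{Dun19}.
This class is additive, natural in $B$, and zero for invertible operators.
It changes sign when $H$ and the grading (if any) both change sign.
It is invariant under homotopies, in particular under paths of such operators which are norm-continuous on a common domain.
Every class is represented by an operator with compact resolvent \cite{BJ83}.

We identify $\KK^0(\C,B)$ with $\K_0(B)$ by $[H]\mapsto\Index H_+$.
We identify $\KK^1(\C,B)$ with $\K_1(B)$ by the Cayley transform
\begin{equation}\label{eq:Cayley}
[H]\mapsto\big[(H+i)(H-i)^{-1}\big]\qquad(H\text{ with compact resolvent}).
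\end{equation}
For unital $A$ and a smooth projection $e\colon N\to M_m(A)$, the operator $e\D_Ne$ has compact resolvent, and the index pairing is given by the usual formula
\begin{equation}\label{eq:pairing}
[e]\otimes_{C(N)}[\D_N]=[e\D_Ne].
\end{equation}
(The cycle for $[e]$ has zero operator, so of the conditions in \cite[Theorem 13]{Kuc97} only the connection condition has to be checked, and it holds because $[\D_N,e]$ is bounded.)

\begin{remark}
The sign in \eqref{eq:Cayley} is relevant for $p=0$.
Our choice gives the odd pairing $[u]\otimes_{C(N)}[\D_N]=\Index\big(P_+(\D_N)uP_+(\D_N)\big)$, which is how the Callias Theorem is read in \cite[Theorem 3.11]{Dun24}.
The sign can be checked on $\R$: the product of $[x]$ with $[-i\partial_x]$ is $\Index(\partial_x+x)=1$, and the Toeplitz operator with symbol $(x+i)/(x-i)$ also has index $1$.
The exponential map written in \cite[\S A.1]{Dun24} is the negative of \eqref{eq:Cayley}.
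With that identification, \eqref{eq:Callias} would acquire a minus sign for $p=0$.
\end{remark}

\subsection{The relative index}
\label{sec:relind}

Let $P$ and $Q$ be projections on a Hilbert $B$-module with $P-Q$ compact.
Their relative index is
\[
\relind_0(P,Q)=\Index(Q\colon\Ran P\to\Ran Q)\in\K_0(B).
\]
If the module is graded and $2P-1$ and $2Q-1$ are odd, let $U_P$ and $U_Q$ be their components from the even to the odd part.
Then $\relind_1(P,Q)=[U_PU_Q^*]\in\K_1(B)$; see \cite[\S3.2 and \S8.1]{Wah07}.
Both indices are natural in $B$, additive under direct sums, and zero for $P=Q$.

If $T$ and $T+k$ are invertible regular self-adjoint operators and $kT^{-1}$ is compact, then $P_+(T+k)-P_+(T)$ is compact \cite[Corollary A.10]{Dun25}.
Applied on $C(N,E)$, this defines the relative index of a map $N\to\mG(\pT)$.
Applied on $C([0,1]\times N,E)$, it shows that homotopic maps have the same relative index.

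\subsection{Suspension}
\label{sec:susp}

Let $H$ be regular and self-adjoint on a Hilbert $B$-module $X$.
Its \emph{suspension} is the operator over $C_0(\R,B)$ given by
\[
\hat H=H+t\Gamma\quad\text{if $H$ is odd for a grading $\Gamma$},\qquad
\hat H=\mat0{H+it}{H-it}0\quad\text{if $H$ is ungraded}.
\]
It is ungraded in the first case and odd in the second.
It is regular and self-adjoint on the intersection of the domains of $H$ and $t$, and $\hat H^2=H^2+t^2$.
Consequently, suspension preserves Fredholm operators and their homotopies.
For operators with compact resolvent, $\hat H$ is the Baaj--Julg formula \cite{BJ83} for the exterior product of the Bott class $[t]\in\KK^1(\C,C_0(\R))$ with $[H]$.
By Bott periodicity and the associativity of the Kasparov product \cite{Kas80}, the map $\beta[H]=[\hat H]$ is therefore an isomorphism $\KK^j(\C,B)\to\KK^{j+1}(\C,C_0(\R,B))$, and
\begin{equation}\label{eq:beta}
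\beta\big(x\otimes_{C(N)}[\D_N]\big)=\beta(x)\otimes_{C(N)}[\D_N],\qquad x\in\K_*(C(N,A)).
\end{equation}

\begin{lem}\label{lem:susp}
Let $B$ be unital, let $u\in M_n(B)$ be unitary, and let $F=\left(\begin{smallmatrix}0&u^*\\u&0\end{smallmatrix}\right)$.
Then $\relind_0\big(P_+(\hat F),P_+(\hat\sigma)\big)=\beta[u]$.
\end{lem}
\begin{proof}
Put $\kappa=t(1+t^2)^{-1/2}$ and $c_\pm=\frac12(1\pm\kappa)$.
The range of $P_+(\hat F)$ is the range of the isometry $\xi\mapsto(\sqrt{c_+}\,\xi,\sqrt{c_-}\,u\xi)$ on $C_0(\R,B^n)$, and likewise for $\hat\sigma$ with $u=1$.
So the relative index equals $\Index(c_++c_-u)$.

This last expression makes sense for any unitary in $1+\mK(X)$.
It is invariant under homotopies and under adding identity operators, so it depends only on the class in $\K_1(B)$.
We may therefore replace $u$ by $(H+i)(H-i)^{-1}$, where $H$ has compact resolvent and represents $[u]$.
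Then $c_++c_-u=(H-i\kappa)(H-i)^{-1}$, which has the same index as $H-i\kappa$.
The operators $H-it(1+st^2)^{-1/2}$, $s\in[0,1]$, have compact resolvent for each $t$ and are uniformly invertible for $|t|\geq1$.
Hence they form a homotopy of Fredholm operators, and $\Index(H-i\kappa)=\Index(H-it)=\beta[H]$.
\end{proof}

\end{document}
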